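\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Rigid Origami of Degree Four: Conditions and Forcing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an intrinsic necessary and sufficient condition for a multi-vertex crease pattern with vertices of degree four to fold rigidly with prescribed mountains and valleys. The faces may have any number of sides, and the vertices need not be flat-foldable. Each face spells a word, computed from the sector angles and the mountain-valley assignment, and the condition says that these words cancel. We exclude one explicit family of faces, each having collinear creases at four or more corners, and we show by example that the condition can fail for them. As an application, we bound from below the number of creases needed to force a folding.
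\end{abstract}

\section{Introduction}

In rigid origami the faces of a crease pattern stay flat and the creases act as hinges. Many of the patterns used in deployable structures have vertices of degree four, because one hinge then drives all the others. Such patterns are overconstrained. A folding angle passed from vertex to vertex around a face must return to its starting value, and this must hold throughout the motion. The problem is to tell from the drawing when it does.

Abel et al.\ \cite{Abel} solved the problem of rigid foldability for a single vertex: the vertex folds if and only if it contains a bird's foot. They asked for a comparable condition for patterns with many vertices. For degree four, two cases are understood. If all vertices are flat-foldable, the tangents of half the folding angles are proportional, and each face contributes one equation \cite{Tachi,Evans}. If the faces are triangles or quadrilaterals, the answer is contained in the classifications of Bricard \cite{Bricard} and Izmestiev \cite{Izm}; see \cite{Dieleman,HeGuest} for the resulting origami designs. Deciding when the neighborhood of an arbitrary $n$-gon flexes is a problem that goes back to Kokotsakis \cite{Kok}. For $n\geq5$ special families have been studied \cite{Naw}, but we know of no published classification for flat paper.

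In this paper we give a condition that applies to faces of every size and can be checked in a linear number of steps. Each corner of a face contributes two intervals of the real line, and the pattern folds when these intervals cancel in nested pairs, like parentheses. That cancellation produces a motion is the easy direction; for quadrilaterals the same mechanism underlies the linear and equimodular couplings of \cite{Izm} and the designs of \cite{Dieleman}. The substance of the theorem is that nothing else produces a motion, however many corners take part. This is a freeness theorem for algebraic functions, of the kind that White \cite{White} and Cohen \cite{Cohen} proved for translations and powers. The proof uses neither their results nor the classification of quadrilaterals.

We then apply the condition to the forcing sets introduced for rigid origami in \cite{Abel}. Dieleman et al.\ \cite{Dieleman} found that all of their designs fold in several ways. We show that for patterns without collinear creases this is unavoidable as soon as one vertex is not flat-foldable, and we bound the size of a forcing set in terms of the algebraic degree of the motion.

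\section{Rigid Crease Pattern Model}

The paper is a simple polygon $A\subset\R^2$. A {\em crease pattern} $C$ is a straight-line plane graph in $A$ whose edges, the creases, meet $\partial A$ only at endpoints. By a {\em vertex} we mean a vertex in the interior of $A$. Throughout, every vertex has degree four. We assume that all sector angles at vertices are less than $\pi$ and that no vertex is a crossing of two straight lines. Both assumptions are necessary if every crease is to fold \cite[Theorem 2]{Abel}.

A {\em mountain-valley (MV) assignment} $\mu$ gives each crease a sign. The pair $(C,\mu)$ is {\em rigidly foldable} if there is a continuous family of embeddings of $A$ in $\R^3$, isometric on each face and starting from the flat state, such that at all positive times each folding angle $\rho_c$ is nonzero and has sign $\mu(c)$.

At a vertex, let $e_1,\dots,e_4$ be the unit vectors along the creases in counterclockwise order, and let $\theta_i$ be the sector angle from $e_i$ to $e_{i+1}$. The rotations about the $e_i$ by the folding angles must compose to the identity \cite{belcastro}. In quaternions, with $t_i=\tan(\rho_i/2)$, this reads
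\begin{equation}\label{closure}
(1+t_1e_1)(1+t_2e_2)(1+t_3e_3)(1+t_4e_4)\in\R .
\end{equation}
Conversely, since $A$ is simply connected, angles satisfying (\ref{closure}) at every vertex determine a folded state, continuously in the angles. When the angles are small this state is an embedding.

Let $G$ be the graph formed by the vertices and the creases that join two of them. An {\em inner face} is a face of $C$ that does not meet $\partial A$. All its angles are less than $\pi$, so it is a convex polygon. A cycle of $G$ encloses only inner faces. Hence any quantity that can be propagated consistently around each inner face can be propagated consistently through $G$.

A vertex is {\em flat-foldable} if $\theta_1+\theta_3=\pi$. It is {\em straight} if it is not flat-foldable and two of its creases are collinear; we call these two creases its {\em line}. All other vertices are {\em generic}.

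\section{Conditions for a Crease Pattern to Fold Rigidly}

A system of {\em speeds} for $(C,\mu)$ gives each crease a nonzero number $\omega_c$ of sign $\mu(c)$, such that at each vertex the vectors $u_i=\omega_ie_i$ are the sides of a closed quadrilateral of signed area zero:
\begin{equation}\label{speeds}
u_1+u_2+u_3+u_4=0,\qquad u_1\times u_2+u_3\times u_4=0 .
\end{equation}
This is the known second-order condition for rigid foldability \cite{Zero}. Given the first equation, the second says that the diagonals $u_1+u_2$ and $u_2+u_3$ are parallel, and it is equivalent to $u_2\times u_3+u_4\times u_1=0$. The two forms together give
\begin{equation}\label{ratio}
\frac{\omega_3^2}{\omega_1^2}=\frac{\sin\theta_1\sin\theta_4}{\sin\theta_2\sin\theta_3}
=1+\frac{\sin(\theta_1+\theta_2)\sin(\theta_2+\theta_4)}{\sin\theta_2\sin\theta_3}.
\end{equation}
So $\mu$ determines $\omega_3/\omega_1$, and likewise $\omega_4/\omega_2$. The vector $u_1+u_3=-(u_2+u_4)$ is nonzero, since otherwise the quadrilateral would be a parallelogram of nonzero area. This determines $\omega_2/\omega_1$. Thus speeds, if they exist, are unique up to a positive factor on each component of $G$.

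If $c$ and $c'$ are opposite creases at $v$, the {\em jump} of $c$ at $v$ is
$$P(v,c)=\omega_{c'}^2-\omega_c^2 .$$
By (\ref{ratio}), it vanishes exactly when $v$ is flat-foldable, or $v$ is straight and $c$ is on its line.

Consider an inner face with sides $c_1,\dots,c_n$ in cyclic order, and let $v_i$ be the corner between $c_i$ and $c_{i+1}$. Put
$$P_i=P(v_i,c_i),\qquad Q_i=P(v_i,c_{i+1}),\qquad s_1=0,\qquad s_{i+1}=s_i+\tfrac12(P_i-Q_i).$$
Let $I_i$ be the closed interval with endpoints $s_i$ and $s_i+P_i$, and let $J_i$ be the one with endpoints $s_{i+1}$ and $s_{i+1}+Q_i$. These two intervals have the same midpoint. The {\em word} of the face is
$$W=I_1^{-1}J_1\,I_2^{-1}J_2\cdots I_n^{-1}J_n ,$$
an element of the free group whose generators are the closed intervals, points included. We say that the face {\em cancels} if $s_{n+1}=0$ and $W=1$. This does not depend on the starting side, the direction of travel, or the scale of the speeds.

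For example, a face with only flat-foldable corners cancels. So does a triangle whose pairs $(P_i,Q_i)$ are $(p,q),(q,r),(r,p)$. Two consecutive corners with pairs $(p,q),(q,-p)$ cancel out of $W$ but shift $s$ by $p$.

A crease is {\em lopsided} if it lies on the line of a straight vertex at exactly one of its ends. We orient it toward that end. An inner face is {\em exceptional} if at least two of its sides are lopsided and point clockwise, and at least two are lopsided and point counterclockwise. Two sides of a face cannot point to the same corner. Hence an exceptional face has at least four straight corners, and no triangle or quadrilateral is exceptional.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $C$ be a degree-four crease pattern with no exceptional face. Then $(C,\mu)$ is rigidly foldable if and only if it has speeds and every inner face cancels. The condition is sufficient even if $C$ has exceptional faces.
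\end{theorem}

We first translate rigid foldability into an identity between algebraic functions, and then show that the identity forces cancellation. The first lemma is a normalized form of the known kinematics of a degree-four vertex \cite{Huff,Izm,FHK}.

\begin{lemma}\label{vertex}
Let $\omega_1,\dots,\omega_4$ be speeds at a vertex, and let $p_i=\omega_{i+2}^2-\omega_i^2$. Then $|p_1|\neq|p_2|$ unless both are zero. The equations
\begin{equation}\label{param}
X_i:=\omega_i\cot\frac{\rho_i}{2}=w+\frac{p_i}{4w}\qquad(i=1,\dots,4)
\end{equation}
give a solution of (\ref{closure}) for every real $w\neq0$ for which the $X_i$ are nonzero. Conversely, near the flat state, every motion of the vertex that folds all four creases has this form, with $w\to+\infty$, for some speeds having the signs of the $\rho_i$.
\end{lemma}

\begin{proof}
Let $d=u_1+u_2$, $d'=u_2+u_3$ and $z=u_1+u_3$. Then $u_1-u_3=d-d'$ and $u_2-u_4=d+d'$, so
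\begin{equation}\label{jumps}
p_1=(d'-d)\cdot z,\qquad p_2=(d+d')\cdot z .
\end{equation}
Since $d$ and $d'$ are parallel, $p_2(d-d')+p_1(d+d')=0$. Neither $d$ nor $d'$ is zero, and the first claim follows.

Put $q_i=X_i+u_i=X_i(1+t_ie_i)$. Using $p_{i+2}=-p_i$, the vector parts of $q_1q_2$ and $q_3q_4$ add up to
$$w\sum_i u_i+\frac{p_2(d-d')+p_1(d+d')}{4w}+u_1\times u_2+u_3\times u_4=0 .$$
Also $|q_i|^2=w^2+p_i^2/(16w^2)+(\omega_i^2+\omega_{i+2}^2)/2$, so $|q_1q_2|=|q_3q_4|$. For large $w$ both products have positive real part, and hence $q_1q_2=\overline{q_3q_4}$. This is an identity of rational functions, so it holds for all $w\ne0$, and it implies (\ref{closure}).

For the converse, keep the sector between $e_1$ and $e_2$ fixed and require the other two creases to remain at the angle $\theta_3$. This gives the standard relation \cite{FHK}
$$\lambda_1t_1^2+2t_1t_2+\lambda_2t_2^2+(\lambda_1+\lambda_2-2\cos\theta_1)\,t_1^2t_2^2=0,$$
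where $\lambda_1=\sin(\theta_1+\theta_2)/\sin\theta_2$ and $\lambda_2=\sin(\theta_1+\theta_4)/\sin\theta_4$. Since
$$1-\lambda_1\lambda_2=\frac{\sin\theta_1\sin\theta_3}{\sin\theta_2\sin\theta_4}>0,$$
this curve has two smooth branches through the origin, with different tangents. A branch is tangent to a coordinate axis only if some $\lambda_i=0$, and then it is that axis. Our motion stays on one branch, which is not an axis. So $t_2/t_1$ has a finite nonzero limit at the flat state, and the limit identifies the branch. The same holds for each pair of adjacent creases.

Put $\omega_i=\lim t_i/|t_1|$. The component of (\ref{closure}) in the plane of the paper is $\sum t_ie_i+O(t_1^3)$, and the normal component is $\sum_{i<j}t_it_j\,e_i\times e_j+O(t_1^4)$. Both vanish, which gives (\ref{speeds}) in the limit. The motion (\ref{param}) for these speeds has the same limits of ratios as ours. It therefore lies on the same branches and coincides with ours.
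\end{proof}

For an interval $I$ with midpoint $m$ and length $|I|$, let
$$j_I(x)=m+x+\frac{|I|^2}{16x}.$$
This function is invertible near $x=\infty$, and $j_I^{-1}$ denotes that inverse. To the word $W$ we associate the germ at infinity
$$\Phi=j_{J_n}\circ j_{I_n}^{-1}\circ\cdots\circ j_{J_1}\circ j_{I_1}^{-1}.$$
Because $I_i$ and $J_i$ are concentric, $j_{J_i}\circ j_{I_i}^{-1}(y)=y+O(1/y)$.

\begin{lemma}\label{loop}
$(C,\mu)$ is rigidly foldable if and only if it has speeds and every inner face has $s_{n+1}=0$ and $\Phi=\mathrm{id}$.
\end{lemma}

\begin{proof}
In a motion, Lemma~\ref{vertex} shows that the ratio of any two folding angles at the same component of $G$ has a finite nonzero limit at the flat state. These limits give speeds, and each vertex obeys (\ref{param}) with its own parameter $w$.

Given speeds, (\ref{param}) expresses each large $X_c$ at a vertex as an increasing analytic function of any other. A motion exists exactly when these functions compose to the identity around every inner face. Indeed, this is clearly necessary. If it holds, we can propagate a large value of one $X_c$ consistently through each component and let it tend to infinity. Creases with both ends on $\partial A$ are unconstrained.

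Now go once around a face. Let $w_i$ be the parameter at $v_i$, and put $x_i=w_i^2$ and $y_i=X_{c_i}^2+s_i$. Squaring (\ref{param}) gives
\begin{equation}\label{chain}
y_i=j_{I_i}(x_i),\qquad y_{i+1}=j_{J_i}(x_i).
\end{equation}
So $X_{c_1}$ returns to its starting value if and only if $\Phi(y)=y+s_{n+1}$. Since $\Phi(y)=y+O(1/y)$, the lemma follows.
\end{proof}

It remains to understand when $\Phi=\mathrm{id}$. Each corner introduces a square root, and the difficulty is that this root may already lie in the field generated by several earlier ones. The next two lemmas control how that can happen.

A {\em chain} is a finite sequence of concentric pairs $(I_k,J_k)$ of intervals of positive length, with $I_k\neq J_k$ and $J_k\neq I_{k+1}$, together with nonconstant algebraic functions $x_k,y_k$ satisfying (\ref{chain}). Put $K_k=\R(y_k)$ and $F_k=\R(x_k)$, and let $L$ be the compositum of all the $F_k$. Thus
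$$\cdots\subset F_{k-1}\supset K_k\subset F_k\supset K_{k+1}\subset F_{k+1}\supset\cdots$$
and every inclusion has degree two. Explicitly,
$$F_k=K_k(\sqrt{a_k}),\qquad F_{k-1}=K_k(\sqrt{b_k}),$$
where $a_k$ and $b_k$ are the monic quadratics in $y_k$ that vanish at the endpoints of $I_k$ and of $J_{k-1}$. These two intervals differ, so $F_{k-1}\neq F_k$. Reading a chain backward gives a chain, so every statement about chains has a mirror image.

All field elements under discussion are nonzero unless they are coefficients. We write $f\equiv g$ in a field if $fg$ is a square there, and we call the equivalence classes simply {\em classes}. We use three elementary facts. In the last two, $E/K$ is a quadratic extension and $f\in E$ has norm $\nu=f\bar f\in K$.
\begin{itemize}
\item[(Q1)] An element of $K$ is a square in $K(\sqrt{d_1},\dots,\sqrt{d_s})$ if and only if it is equivalent in $K$ to a product of some of the $d_i$.
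\item[(Q2)] In $E(\sqrt\nu)$, the element $f$ is equivalent to an element of $K(\sqrt\nu)$. Indeed $f\cdot(f+\bar f+2\sqrt\nu)=(f+\sqrt\nu)^2$, and this is nonzero for one choice of $\sqrt\nu$.
\item[(Q3)] Suppose a field $T$ contains $K$ but not $E$, and $f$ is equivalent in $ET$ to an element of $T$. Then $\nu$ is a square in $T$. This follows by taking norms from $ET$ to $T$.
\end{itemize}

The functions $y_k$ and $y_{k+1}$ have the same poles, namely the zeros and poles of $x_k$. We call these places the {\em poles} of $L$. At a pole, $a_k$ and $b_k$ are squares in the completion $\R((1/y_k))$ of $K_k$. Hence all the fields $K_k$, $F_k$ and $L$ have the same completion there.

An element of $L$ is {\em admissible} if it is a square in the completion at every pole. Squares of $L$ are admissible. If $K_k\subseteq T\subseteq T'\subseteq L$, then the norm $N_{T'/T}$ of an admissible element is admissible, because the poles split completely in $T'/T$.

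Write $N^-$ and $N^+$ for the norms from $F_k$ to $K_k$ and to $K_{k+1}$. An element $\chi\in F_k$ is {\em left-good} if $N^-\chi\equiv1$ or $b_k$ in $K_k$. It is {\em right-good} if $N^+\chi\equiv1$ or $a_{k+1}$ in $K_{k+1}$. Each kind forms a group of classes, and elements of $K_k$ are left-good. By (Q1)--(Q3):
\begin{itemize}
\item[(Q4)] $\chi\in F_k$ is right-good if and only if it is equivalent in $F_kF_{k+1}$ to an element of $F_{k+1}$. The mirror image holds for left-good elements.
\end{itemize}

\begin{lemma}\label{rigid}
(a) If $\chi\in F_k$ is admissible and $N^-\chi$ and $N^+\chi$ are squares, then $\chi$ is a square in $F_k$.

(b) A finite group of admissible classes of $F_k$, all of them both left-good and right-good, cannot contain both $b_k$ and $a_{k+1}$.
\end{lemma}

\begin{proof}
The involutions of $F_k$ over $K_k$ and $K_{k+1}$ are $x_k\mapsto|I_k|^2/(16x_k)$ and $x_k\mapsto|J_k|^2/(16x_k)$. Their composition multiplies $x_k$ by a positive number other than $1$, and so has no finite orbit in $\mathbb{C}\setminus\{0\}$.

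Take a finite set of admissible classes that is stable under both involutions. The points of $\mathbb{C}\setminus\{0\}$ where one of these classes has odd order form a finite invariant set, which must be empty. So each class is $\pm1$ or $\pm x_k$, and of these only $1$ is admissible.

The involutions send the class of $\chi$ to that of $\chi N^\pm\chi$. So the class in (a) and the group in (b) are stable. This proves (a), and it proves (b) because $b_k$ is not a square in $F_k$.
\end{proof}

The next lemma is the heart of the proof. Part (a) says that a square root which can be reached from far to the left can already be reached from the adjacent field. Part (b) is needed for the induction.

\begin{lemma}\label{transport}
In a chain, let $i\leq l$, and let $M\subseteq L$ be obtained from $F_l$ by adjoining square roots of elements of $F_l$. Put $T_k=F_kF_{k+1}\cdots F_lM$ for $i\le k\le l$. Suppose that $f\in F_i$ is admissible, $\varphi\in M$, and $f\equiv\varphi$ in $T_i$.

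(a) If $M=F_l$ and $i<l$, then $\varphi$ is left-good.

(b) If $M\neq F_l$, then $N_{M/K_l}\varphi$ is a square in $K_l$.
\end{lemma}

\begin{proof}
We use induction on $l-i$, for all chains at once, so that mirror images are available. If $l=i$, then (b) holds because $N_{M/F_l}f$ is an even power of $f$. Let $l>i$. We first note:
\begin{itemize}
\item[$(*)$] If $i<k<l$ and $\chi\in F_k$ is a square in $T_k$, then $\chi$ is right-good.
\end{itemize}
Indeed, by (Q1), $\chi$ is equivalent in $F_k\cdots F_l$ to an element of $F_l$ that is a square in $M$, and hence admissible. The mirror image of (a) now applies by induction.

We will move $f$ to the right one step at a time. A {\em state} is a triple $(j,E,g)$ in which $i\leq j\leq l$, the field $E\subseteq T_j$ is a quadratic extension of $K_j$, and $g\in E$ satisfies $g\equiv\varphi$ in $T_j$. Such a $g$ is admissible, since $g\equiv f$ in $L$. We start from the state $(i,F_i,f)$.

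\medskip
{\em Step 1: From a state $(j,F_j,g)$ with $j<l$ we obtain a state of index $j+1$.}

If $F_j\subseteq T_{j+1}$, take $(j+1,F_j,g)$. Otherwise $T_j=T_{j+1}(\sqrt{b_{j+1}})$ is a quadratic extension of $T_{j+1}$, and $\nu=N^+g$ is a square in $T_{j+1}$ by (Q3). By (Q2), $g$ is equivalent in $T_j$ to some $g'\in K_{j+1}(\sqrt\nu)\subseteq T_{j+1}$. By (Q1), either $g'$ or $g'b_{j+1}$ is equivalent to $\varphi$ in $T_{j+1}$. Take that element, with $E=K_{j+1}(\sqrt\nu)$, or with $E=F_{j+1}$ if $\nu$ is a square in $K_{j+1}$.

\medskip
{\em Step 2: The fields generated by a state $(j,E,g)$ with $j>i$ and $E\neq F_j$.}

Let $r\leq l$ be the largest index with $T_r=T_j$. Put $R_{j-1}=E$ and $R_k=EF_j\cdots F_k$. Write $E=K_j(\sqrt{h_j})$, and put $h_k=b_k$ for $j<k\leq r$. Then for $j\leq k\leq r$, the element $h_k\in K_k$ is a square in $R_{k-1}$ but not in $F_k$, and $R_k\subseteq T_k$.

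We claim that for $j\leq k\leq r$, the field $R_k$ is obtained from $F_k$ by adjoining the square roots of a finite group $S_k$ of left-good classes that contains $h_k$. We also claim that $F_{k+1}\not\subseteq R_k$ if $k<l$.

For $k=j$ take the group generated by $h_j$. Suppose that $S_k$ is given, with $k\le r$ and $k<l$. Its classes are squares in $T_k$, so they are admissible, and they are right-good by $(*)$. If $F_{k+1}\subseteq R_k$, then $a_{k+1}\in S_k$. For $k>j$ this contradicts Lemma~\ref{rigid}(b). For $k=j$ it gives $h_j\equiv a_{j+1}$ in $F_j$, so both norms of $h_j$ are squares, contradicting Lemma~\ref{rigid}(a). Next, by (Q4), each $\chi\in S_k$ is equivalent in $F_kF_{k+1}$ to a left-good element $\chi'\in F_{k+1}$. The field $R_{k+1}$ is generated over $F_{k+1}$ by the square roots of $b_{k+1}$ and of the $\chi'$. This defines $S_{k+1}$ and proves the claims.

It follows that for $j\leq k\leq\min(r+1,l)$, the fields $R_{k-1}$ and $F_k$ are linearly disjoint over $K_k$. For these $k$ we may therefore define the admissible elements
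$$\nu_k=N_{R_{k-1}/K_k}\,g=N_{R_k/F_k}\,g\in K_k .$$
They satisfy $\nu_{k+1}=N^+\nu_k$. For $k\leq r$, the element $\nu_k$ is a norm from $K_k(\sqrt{h_k})$.

\medskip
{\em Step 3: If $r=l$, the lemma holds.}

Here $M=T_j\supseteq R_l\neq F_l$, so we are in case (b). We have $\varphi\equiv g$ in $M$, and $N_{M/F_l}\,g$ is a power of $\nu_l\in K_l$. Its norm to $K_l$ is therefore a square.

\medskip
{\em Step 4: If $r<l$, we obtain a state $(j,F_j,g')$.}

Now $T_r=T_{r+1}(\sqrt{b_{r+1}})\neq T_{r+1}$. For $\chi\in S_r$, the element $\chi'$ is a square in $T_r$. After multiplying it by $b_{r+1}$ if necessary, it is a square in $T_{r+1}$. Let $M'\subseteq T_{r+1}$ be generated over $F_{r+1}$ by the square roots of these $\chi'$. Then $R_{r+1}=M'(\sqrt{b_{r+1}})$ is quadratic over $M'$. Moreover $M'\neq F_{r+1}$, because $[R_{r+1}:F_{r+1}]=[R_r:K_{r+1}]\geq4$.

By (Q3), the element $\psi=N_{R_{r+1}/M'}\,g$ is a square in $T_{r+1}$. By (Q1), it is equivalent in $M'F_{r+1}\cdots F_l$ to an admissible element of $F_l$. By induction the mirror image of (b) applies, and shows that
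$$N_{M'/K_{r+2}}\psi=N^+\nu_{r+1}$$
is a square. Also $N^-\nu_{r+1}=\nu_{r+1}^2$. So $\nu_{r+1}$ is a square in $F_{r+1}$ by Lemma~\ref{rigid}(a).

We show by descending induction that $\nu_k$ is a square in $F_k$ for $k=r,\dots,j$. Suppose that $\nu_{k+1}$ is a square in $F_{k+1}$. Then $N^+\nu_k\equiv1$ or $a_{k+1}$ in $K_{k+1}$. The element $h_k$ is right-good by $(*)$, and $N^+h_k$ is not a square by Lemma~\ref{rigid}(a). So $N^+h_k\equiv a_{k+1}$. Both $\nu_k$ and $h_k$ lie in $K_k$, so Lemma~\ref{rigid}(a) shows that one of $\nu_k$ and $\nu_kh_k$ is a square in $F_k$.

Suppose it is the second, say $\nu_k=h_k\gamma^2$ with $\gamma\in F_k$. We also have $\nu_k=\alpha^2-h_k\beta^2$ with coefficients $\alpha,\beta\in K_k$. Then $h_k=\alpha^2/(\beta^2+\gamma^2)$ is a sum of two squares in $F_k$, that is, a norm from $F_k(\sqrt{-1})$. By transitivity of norms, $N^+h_k$ is a sum of two squares in $K_{k+1}=\R(y_{k+1})$, and hence so is $a_{k+1}$. This is impossible, because $a_{k+1}$ is negative inside $I_{k+1}$.

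Thus $\nu_j=N_{E/K_j}\,g$ is a square in $F_j$. By (Q2), $g$ is equivalent in $EF_j\subseteq T_j$ to some $g'\in F_j$, as required.

\medskip
Repeating these steps, we either finish in Step 3 or obtain a state $(j,F_j,g)$ for every $j$ up to $l$. In the second case, (b) follows from the state of index $l$ as in the base case, and (a) follows from the state of index $l-1$ by (Q4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $\Leftarrow$ direction follows from Lemma~\ref{loop}, because $W=1$ implies $\Phi=\mathrm{id}$.

For the other direction, Lemma~\ref{loop} leaves us to show that $\Phi=\mathrm{id}$ implies $W=1$ for a face that is not exceptional. We reduce $W$ cyclically. If $I_k=J_k$, we delete this pair. If $J_{k-1}=I_k$, we replace the two pairs by $(I_{k-1},J_k)$. These operations, and cyclic shifts, keep the pairs concentric and preserve the equation $\Phi=\mathrm{id}$.

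The two points contributed by a flat-foldable corner cancel. So do the two points contributed by a side that is on the line of a straight vertex at both ends. The remaining points correspond to lopsided sides, with the $I_k$ coming from one orientation and the $J_k$ from the other. So after reduction, either at most one $I_k$ is a point or at most one $J_k$ is a point.

Suppose that the reduced word has $n\geq1$ pairs, and extend them periodically. Put $y_1=y$, and define germs $x_k,y_k$ at infinity by (\ref{chain}). Since $\Phi=\mathrm{id}$, these also have period $n$. Define $K_k$, $F_k$ and $L$ as before.

\medskip
{\em Case 1:} No interval is a point.

Any finite stretch of pairs is a chain, and $L$ is generated by any $n$ consecutive fields $F_k$. Let $S$ be the finite group of classes of $F_1$ that are squares in $L$. They are admissible. Each is equivalent to $1$ in $F_{1-n}\cdots F_1$, so it is left-good by Lemma~\ref{transport}(a). By the mirror image it is right-good. But $S$ contains $b_1$ and $a_2$, which contradicts Lemma~\ref{rigid}(b).

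\medskip
{\em Case 2:} Some interval is a point.

The ratio $[L:K_{k+1}]/[L:K_k]$ is $2$ if $I_k$ is a point, $1/2$ if $J_k$ is a point, and $1$ otherwise. So there are equally many points of the two kinds, and hence exactly one of each. Say $I_1=\{m\}$ and $J_r=\{m'\}$, with $1<r\leq n$. Then $x_1=y_1-m$ and $x_r=y_{r+1}-m'$.

If $|I|>0$, the polar divisor of $j_I(x)$ on $L$ is the sum of the zero and polar divisors of $x$. Hence $y_{r+1},\dots,y_{n+1}=y_1$ have one polar divisor, and $y_2,\dots,y_r$ have another. The first fact says that $x_1$ and $x_r$ have the same polar divisor. The second then says that they have the same zero divisor. So $x_1/x_r$ is constant. Since $y_{r+1}=y_1+O(1/y)$, we get $m=m'$ and $y_{r+1}=y_1$.

The pairs $r+1,\dots,n$ therefore compose to the identity. They contain no points, so their word is trivial by Case 1. It is part of a reduced word, so it is empty. Thus $r=n$ and $J_n=I_1$, which contradicts cyclic reduction.
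\end{proof}

The condition can be tested with a number of arithmetic operations, square roots and comparisons that is linear in the size of $C$. We propagate the speeds using (\ref{speeds}) and (\ref{ratio}), check them, and reduce each word with a stack. If $\mu$ is not given, it serves as a certificate. One should not expect to avoid searching for it: a finite-precision form of that problem is weakly NP-hard already for flat-foldable vertices \cite{Akitaya}.

The theorem also gives a necessary condition that involves only the sector angles. For a crease $c$ at $v$, let $\kappa(v,c)$ be the product of the sines of the two sector angles next to $c$, divided by the product of the sines of the other two.

\begin{corollary}
Suppose that $C$ is rigidly foldable with some MV assignment. Then every inner face whose corners are all generic has at least two sides $c=uv$ with $\kappa(u,c)=\kappa(v,c)$.
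\end{corollary}

\begin{proof}
The proof of Theorem~\ref{main} treats one face at a time, so this face cancels. Its word traces a closed walk in the Cayley tree of the free group, and such a walk turns back at least twice. By Lemma~\ref{vertex} we have $I_i\neq J_i$, so $J_{i-1}=I_i$ for two values of $i$. For these, $Q_{i-1}=P_i$. Finally $P(v,c)=\omega_c^2(\kappa(v,c)-1)$ by (\ref{ratio}).
\end{proof}

\subsection{Faces with prescribed jumps}

Convexity of the face puts no restriction on its jumps. So every way of cancelling occurs in an actual rigid origami. The same construction shows that the hypothesis of Theorem~\ref{main} cannot be dropped.

\begin{theorem}\label{realize}
Let $(P_1,Q_1),\dots,(P_n,Q_n)$ be pairs of real numbers with $|P_i|\neq|Q_i|$. For all small $\varepsilon>0$ there is a pair $(C,\mu)$ with speeds and a single inner face, whose corners are $n$ vertices with jumps $(\varepsilon P_i,\varepsilon Q_i)$ followed by three flat-foldable vertices.

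Moreover, there is a rigidly foldable pattern whose only inner face is a $13$-gon that has exactly four straight corners and does not cancel.
\end{theorem}

\begin{proof}
We build the corners one at a time. Let $h>0$ and $\xi_1+\dots+\xi_4=0$, and put $u_i=(\xi_i,(-1)^ih)$. These vectors satisfy (\ref{speeds}). Suppose that $d=\xi_1+\xi_2>0$ and $d'=\xi_2+\xi_3\neq0$. The cross products of consecutive $u_i$ are $hd,\,-hd',\,-hd,\,hd'$. Choose $\omega_i=\pm|u_i|$, with $\omega_1,\omega_2$ positive and with $\omega_4$ and $-\omega_3$ of the sign of $d'$. Then the angle from each $e_i=u_i/\omega_i$ to the next lies in $(0,\pi)$. The four angles sum to a multiple of $2\pi$, hence to $2\pi$, and we have a vertex with speeds. By (\ref{jumps}), its first two creases have jumps $(d'-d)z$ and $(d+d')z$, where $z=\xi_1+\xi_3$.

To obtain the jumps $(\varepsilon P,\varepsilon Q)$, take $z=\pm\sqrt\varepsilon$ with the sign of $Q-P$, and take
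$$d=\frac{\varepsilon(Q-P)}{2z},\qquad d'=\frac{\varepsilon(P+Q)}{2z}.$$
This determines the $\xi_i$, which are $O(\sqrt\varepsilon)$. Choose $h$ so that $\omega_1$ equals the speed handed on by the previous corner, starting from the speed $1$. As $\varepsilon\to0$, the $n$ angles of the face tend to $\pi$ and the speeds of its sides tend to $1$.

Any angle in $(0,\pi)$ and any two different positive speeds $\omega_1,\omega_2$ occur at a flat-foldable corner: place $u_1+u_2$ along the positive first axis and take $\xi_3=-\xi_1$, $\xi_4=-\xi_2$. Add three such corners that change the speed to $2$, then $3$, then $1$. Give them equal angles, chosen so that the exterior angles of the face sum to $2\pi$. Draw a convex polygon with these angles, attach the outer creases, and let $A$ be a thin polygonal neighborhood of the face. This proves the first statement.

For the second, let $f(y)=y+2/(y-1)$ and $g(y)=y+1/(y+2)$. Their composition
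$$g(f(y))=y-\frac1y+\frac2{y-1}+\frac2{y+1}$$
is odd. So $g\circ f=\tilde g\circ\tilde f$, where $\tilde f(y)=-f(-y)$ and $\tilde g(y)=-g(-y)$. With $U=[1-2\sqrt2,1+2\sqrt2]$, this says that the four pairs
$$(\{1\},U),\qquad(\{-2\},[-4,0]),\qquad([0,4],\{2\}),\qquad(-U,\{-1\})$$
have $\Phi=\mathrm{id}$, although their word is reduced. Put $\delta=2\sqrt2-3$, and apply the first statement to the jumps
$$\begin{array}{c}(0,4\sqrt2),\ (\delta,2\delta),\ (2\delta,-\delta),\ (0,-4),\ (4,0),\\[2pt]
(\delta,2\delta),\ (2\delta,-\delta),\ (-4\sqrt2,0),\ (2,4),\ (4,-2).\end{array}$$
The differences $P_i-Q_i$ sum to zero. Each of the three blocks $(p,2p),(2p,-p)$ cancels and shifts $s$ by $p$. What remains is the four pairs above, translated by $-1$ and scaled by $\varepsilon$. So the face does not cancel, but the pattern folds by Lemma~\ref{loop}.
\end{proof}

\section{Forcing Sets in Degree-Four Rigid Folds}

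Following \cite{Abel}, a set of creases is {\em forcing} for $(C,\mu)$ if $\mu$ is the only rigidly foldable assignment that agrees with $\mu$ on that set. In this section we assume that $G$ is connected, that every crease meets a vertex, and that no vertex is straight.

Let $(C,\mu)$ be rigidly foldable. Along the motion, the functions $X_c=\omega_c\cot(\rho_c/2)$ generate a function field $\Lambda$ over $\R$. It contains the parameter $w_v$ of each vertex, which by (\ref{param}) is the average of the $X_c$ on two opposite creases. The {\em degree} of the motion is $D=[\Lambda:\R(X_c)]$. By (\ref{param}) it does not depend on $c$, and $D\geq2$ if some vertex is generic.

\begin{theorem}\label{forcing}
Under these assumptions $C$ has at least $2D$ rigidly foldable MV assignments, and every forcing set for $(C,\mu)$ has at least $1+\log_2D$ creases.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} every inner face cancels. We can therefore choose numbers $s_c$ for all creases so that $s_c+P(v,c)/2$ depends only on $v$. Let $I(v,c)$ be the interval with endpoints $s_c$ and $s_c+P(v,c)$. For the same reason, we can choose elements $g_c$ and $g_v$ of the free group so that $g_c=g_vI(v,c)$ at each generic vertex $v$, and the four elements $g_c$ agree at each flat-foldable vertex.

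These elements are the nodes of a finite subtree of the Cayley tree, and crease nodes differ from vertex nodes in their exponent sums. Along the motion,
\begin{equation}\label{tree}
X_c^2+s_c=j_{I(v,c)}(w_v^2).
\end{equation}
So $X_c^2+s_c$ depends only on the node $g_c$, and $w_v^2$ depends only on the node $g_v$.

Let $H$ be the set of sign vectors $(\epsilon_c)$ for which there is a set $\Sigma$ of vertex nodes with the following property. If $g_v\in\Sigma$, the four numbers $\epsilon_cP(v,c)$ have the same sign. At every other vertex the four signs $\epsilon_c$ agree. Taking symmetric differences of the sets $\Sigma$ shows that $H$ is a group.

We claim that $\epsilon\mu$ is rigidly foldable for every $\epsilon\in H$. If $|I|>0$, then $j_I$ maps both the small and the large positive numbers bijectively onto a neighborhood of $+\infty$. Starting from a large value at one crease node, we can therefore assign values $y$ to the crease nodes and $x$ to the vertex nodes, with $y=j_I(x)$ along each edge of the tree. We take $x$ small on $\Sigma$ and large elsewhere. No conflict arises, since a tree has no cycles. Now put $X_c=\epsilon_c\sqrt{y(g_c)-s_c}$. At a generic vertex these four numbers satisfy (\ref{param}) with $w=\pm\sqrt{x(g_v)}$, by the definition of $H$. At a flat-foldable vertex they are equal, so again they satisfy (\ref{param}). Letting the starting value tend to infinity gives a motion from the flat state with assignment $\epsilon\mu$.

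Next we show that $|H|\geq2D$. Fix a crease $c_0$. There are $D$ embeddings of $\Lambda$ in an algebraic closure of $\R((t))$ that extend $X_{c_0}\mapsto1/t$. Suppose that $X_c\in\R((t))$ has a simple pole, and that $v$ is a generic endpoint of $c$. Then both solutions $w$ of (\ref{param}) lie in $\R((t))$, one with a simple pole and the other with a simple zero. In either case all four $X_c$ at $v$ have simple poles. So each embedding lands in $\R((t))$, and it is determined by the set of vertices at which $w_v$ has a zero.

By (\ref{tree}), this set is defined by a set $\Sigma$ of nodes. The signs of the leading coefficients of the $X_c$ then form an element $\epsilon\in H$ with $\epsilon_{c_0}=+1$. This element determines $\Sigma$, since opposite creases have opposite jumps. So $H$ has at least $D$ elements with $\epsilon_{c_0}=+1$, and it contains their negatives as well.

Finally, if $Z$ is a forcing set, then no element of $H$ other than the identity equals $+1$ on all of $Z$. So the restriction homomorphism $H\to\{\pm1\}^Z$ is injective, and $2^{|Z|}\geq2D$.
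\end{proof}

For a single generic vertex we have $D=2$, and the bound equals the upper bound of two creases in \cite[Theorem 3]{Abel}.

\section{Conclusion}

For degree-four crease patterns without exceptional faces, we have answered the multi-vertex question of \cite{Abel}. Such a pattern folds rigidly exactly when it has speeds and the word of each inner face cancels. This covers all degree-four patterns whose inner faces have at most three straight corners each, and all quadrilateral meshes. The cancellation arranges the folding angles on a tree, and the tree yields a lower bound on forcing sets.

We have not classified the exceptional faces that fold. Theorem~\ref{realize} shows that they satisfy at least one identity that is not a cancellation, and we do not know whether it and its affine images generate all the others. Our method also says nothing about vertices of degree five or more, where one folding angle no longer determines the next.

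\end{document}
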